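\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Nowhere-zero $4$-flows on weakly triangularly connected signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a graph weakly triangularly connected if each of its edge-cuts meets a circuit of length at most three. Examples are the connected graphs in which every edge lies in a triangle, and all graphs obtained from them by adding edges. Li, Li, Luo and Zhang showed that a certain signed wheel $(W_5,\sigma^*)$ is the only flow-admissible triangularly connected signed graph with no nowhere-zero $4$-flow. We prove that a flow-admissible weakly triangularly connected signed graph has a nowhere-zero $4$-flow if and only if it cannot be turned into $(W_5,\sigma^*)$ by repeatedly contracting balanced circuits of length at most three. The exceptional graphs have nowhere-zero $5$-flows, so Bouchet's conjecture holds for the whole class. The characterization fails for infinitely many graphs if a single edge-cut is exempted from the hypothesis, or if circuits of length four are allowed in it.
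\end{abstract}

\section{Introduction}

All graphs are finite, and loops and parallel edges are allowed. Signed graphs that differ by switching are regarded as the same.

Nowhere-zero flows on signed graphs were introduced by Bouchet \cite{Bouchet} in order to carry Tutte's duality between flows and colorings over to nonorientable surfaces. The subject is guided by the following conjecture.

\begin{conjecture}[Bouchet \cite{Bouchet}]\label{conj}
A signed graph that has a nowhere-zero integer flow has a nowhere-zero $6$-flow.
\end{conjecture}

The general bound $11$ of DeVos et al.\ \cite{DLLLZZ} was recently lowered to $9$ by Han, Li, Luo and Zhou \cite{HLLZ}, and then to $8$ by Echeverr\'ia and Henderschedt \cite{EH}. Nowhere-zero $4$-flows are known to exist in flow-admissible signed graphs that are $4$-edge-connected (Raspaud and Zhu \cite{RZ}) or eulerian (M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS}).

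Our starting point is a third result of this kind. A connected graph is \emph{triangularly connected} if any two nonparallel edges are linked by a sequence of triangles in which consecutive members share an edge. Let $W=(W_5,\sigma^*)$ be the wheel with five positive spokes and five negative rim edges.

\begin{theorem}[Li, Li, Luo and Zhang \cite{LLLZ}]\label{old}
Among flow-admissible triangularly connected signed graphs, $W$ is the only one without a nowhere-zero $4$-flow.
\end{theorem}

For ordinary graphs it does not matter how the triangles overlap: by a theorem of Catlin \cite{Catlin89}, a nowhere-zero $4$-flow exists whenever each edge lies in a circuit of length at most four. We show that for signed graphs, too, the triangles need not share edges. They need not even cover the edges.

A circuit is \emph{short} if its length is at most three. A graph is \emph{weakly triangularly connected} if every edge-cut contains an edge of a short circuit. Equivalently, any two vertices are linked by a sequence of short circuits in which consecutive members share a \emph{vertex}. A \emph{reduction} of a signed graph is obtained by contracting balanced short circuits, one at a time and in any order, until none is left.

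\begin{theorem}\label{main}
Let $G$ be a flow-admissible weakly triangularly connected signed graph, and let $G_0$ be any reduction of $G$. Then $G$ has a nowhere-zero $4$-flow if and only if $G_0\neq W$. If $G_0=W$, then $G$ has a nowhere-zero $5$-flow.
\end{theorem}

To our knowledge the best earlier bound for this class was $8$ \cite{LMSZ,EH}, even when every edge lies in a triangle. The criterion can be tested in polynomial time. Part (3) of the next corollary contains Theorem~\ref{old}, which is not used in our proof.

\begin{corollary}\label{cor}
Let $G$ be a flow-admissible signed graph.

(1) If every edge of $G$ lies in a triangle, then $G$ has a nowhere-zero $5$-flow.

(2) If $G$ is bridgeless and chordal, then $G$ has a nowhere-zero $4$-flow.

(3) If $G$ is loopless, has at least three vertices and has a triangularly connected spanning subgraph, then $G$ has a nowhere-zero $4$-flow if and only if $G\ne W$.
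\end{corollary}

The proof in \cite{LLLZ} repairs $\Z_3$-flows with few zeros. We work modulo $4$ instead, and construct flows from even subgraphs, in the spirit of Catlin's reduction method \cite{Catlin88}. A $\Z_4$-flow of a signed graph need not come from an integer flow, so we keep track of a parity condition and then apply Tutte's factor theorem. The use of matchings to lift modular flows goes back to Bouchet \cite{Bouchet}. Our Lemma~\ref{lift} is a version for modulus $4$ of the arguments that Nurse \cite{Nurse} and Echeverr\'ia and Henderschedt \cite{EH} use for modulus $6$.

Two questions are left open. We do not determine which triangularly connected signed graphs have nowhere-zero $3$-flows. We also could not decide whether Theorem~\ref{main} survives if only the edge-cuts of size at most three are required to meet short circuits; that statement would contain the theorem of Raspaud and Zhu as well.

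Section~\ref{s:not} fixes the notation, and Section~\ref{s:lem} develops the tools. The examples showing that the hypothesis is sharp are in Section~\ref{s:sharp}. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{s:proof}.

\section{Notations and Terminology}\label{s:not}

For $U\subseteq V(G)$, let $\delta(U)=\delta_G(U)$ be the set of edges with exactly one end in $U$. It is an \emph{edge-cut} if $\emptyset\ne U\neq V(G)$. An \emph{even subgraph} is a spanning subgraph with all degrees even; its isolated vertices count as components. The symbol $\sd$ denotes symmetric difference. We call $G$ a \emph{$1$-sum} of $G_1$ and $G_2$ if it is their edge-disjoint union, each has an edge, and they have exactly one common vertex.

In a \emph{signed graph} each edge $e$ has a sign $\sigma(e)\in\{1,-1\}$. The number of negative edges of a subgraph $H$ is denoted by $\nu(H)$. A circuit $C$ is \emph{balanced} if $\nu(C)$ is even, and a signed graph is \emph{balanced} if all its circuits are. \emph{Switching} at $v$ changes the signs of the edges in $\delta(\{v\})$. Two signatures differ by switchings exactly when they have the same balanced circuits. In particular, $W$ is the only signed wheel with five spokes whose triangles are all unbalanced.

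An \emph{orientation} gives each half-edge $h$ a value $\tau(h)=\pm1$, with $1$ meaning ``away from its end'', so that the two values on an edge $e$ have product $-\sigma(e)$. For a map $f$ from $E(G)$ to an abelian group, the \emph{boundary} at $v$ is $\partial f(v)=\sum_h\tau(h)f(e_h)$, where $h$ runs over the half-edges at $v$ and $e_h$ is the edge containing $h$. Note that
\begin{equation}\label{total}
\sum_{v\in V(G)}\partial f(v)=\sum_{e\text{ negative}}\pm2f(e).
\end{equation}
A \emph{flow} is a map with $\partial f=0$. A \emph{$k$-NZF} (nowhere-zero $k$-flow) is an integer flow with $0<|f(e)|<k$ for all $e$, and a \emph{$\Z_k$-NZF} is a flow with values in $\Z_k\setminus\{0\}$. A signed graph is \emph{flow-admissible} if it has a $k$-NZF for some $k$. Reversing an edge amounts to negating its value, and switching at $v$ negates $\partial f(v)$, so we use both operations freely. When all edges are negative we take $\tau\equiv1$; a flow is then a weighting with sum zero at every vertex.

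To \emph{contract} a balanced circuit, switch so that its edges are positive and contract them. To \emph{suppress} a vertex of degree two that is not on a loop, switch so that one of its edges is positive and contract that edge. Flows restrict to flows under both operations, and under suppression this is a bijection.

We abbreviate ``weakly triangularly connected'' to \emph{WTC}. A WTC graph is connected and bridgeless. The class is closed under contraction and suppression, and both summands of a WTC $1$-sum are WTC. A signed graph is \emph{reduced} if it has no balanced short circuit. In a reduced graph no edge of a triangle is parallel to another edge, and no two vertices are joined by three edges.

\begin{definition}
For $R\subseteq V(G)$, an \emph{$R$-flow} is a map $\phi:E(G)\to\Z_4\setminus\{0\}$ whose boundary is $2$ on $R$ and $0$ elsewhere. A $\Z_4$-NZF $\phi$ is \emph{good} if, when its values are represented by integers, $\sum_v\partial\phi(v)\equiv0\pmod 8$. A signed graph is \emph{good} if it has a good $\Z_4$-NZF.
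\end{definition}

By \eqref{total}, goodness does not depend on the representatives. It is unaffected by switching because each $\partial\phi(v)$ is a multiple of $4$. Every graph with a $4$-NZF is good. A good graph stays good when an edge is subdivided, a vertex is suppressed, or vertices are identified. Also by \eqref{total}, the edges on which an $R$-flow is odd form an even subgraph $C$ with $\nu(C)\equiv|R|\pmod2$.

A \emph{book} is an unbalanced loop, an unbalanced digon, or a union of $k\geq1$ unbalanced triangles $uvw_1,\dots,uvw_k$ on a common edge $uv$, with $w_1,\dots,w_k$ distinct. These short circuits are its \emph{pages}. If $k\geq2$ the book is \emph{thick}, with \emph{spine} $uv$ and \emph{tips} $w_1,\dots,w_k$. If $k=2$ it is a \emph{diamond}. Every book can be switched to have exactly one negative edge, so by \eqref{total} no book is flow-admissible.

A \emph{book tree} $H$ is built from a single vertex by repeatedly attaching a new book at one vertex. Its total number of pages is $t(H)$. An \emph{end book} is a book with at most one vertex lying in other books. If there are at least two books, then there are at least two end books. For a book $Q$ of $H$ and $x\in V(Q)$, the \emph{branch} $B_x$ is the component of $H-E(Q)$ containing $x$. If $H$ is a spanning subgraph of $G$, the edges of $G$ outside $H$ are called \emph{chords}. A chord \emph{leaves} a branch if it has exactly one end in it.

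\section{Lemmas}\label{s:lem}

The first two lemmas are signed forms of standard facts on group connectivity \cite{JLPT} and on $4$-flows.

\begin{lemma}\label{contract}
Let $G_0$ be a reduction of $G$, where $G$ is switched so that all contracted edges are positive. Let $k\geq4$ and $\beta:V(G)\to\Z_k$, and define $\beta_0$ on $V(G_0)$ by summing $\beta$ over preimages. Then every nowhere-zero map $E(G_0)\to\Z_k$ with boundary $\beta_0$ extends to a nowhere-zero map $E(G)\to\Z_k$ with boundary $\beta$. In particular, if $G_0$ is good, then so is $G$.
\end{lemma}
\begin{proof}
It suffices to undo the contraction of one short circuit $Z$. Extend the map to $Z$ so that its boundary is right, and add a constant circulation around $Z$. At most three of the $k$ constants produce a zero. The last assertion follows from \eqref{total}.
\end{proof}

Given $R\subseteq V(G)$ and a component $K$ of an even subgraph $C$, put
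\[
\eta(K)=\nu(K)+|\delta_G(V(K))|+|R\cap V(K)|.
\]
The sum of $\eta(K)$ over all components has the parity of $\nu(C)+|R|$.

\begin{lemma}\label{even}
(1) If $\eta(K)$ is even for every component $K$ of an even subgraph $C$, then $G$ has an $R$-flow that is odd exactly on $C$. This applies whenever $C$ is connected and $\nu(C)\equiv|R|\pmod2$.

(2) If a $\Z_4$-NZF of $G$ is odd on all edges of some unbalanced circuit, then $G$ is good. In particular, $G$ is good if it has a connected unbalanced even subgraph $C$ with $\nu(C)$ even.
\end{lemma}
\begin{proof}
(1) Along an Euler tour of each component $K$, assign values $\pm1$ so that consecutive edges cancel at their common vertex. The boundary vanishes except possibly at the initial vertex, where it is $2\nu(K)$ modulo $4$. Put $2$ on all edges outside $C$. Every boundary value is now $0$ or $2$, and the number of vertices of $K$ where it is wrong has the parity of $\eta(K)$. Join these vertices in pairs by paths in $K$, and add $2$ along each path.

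(2) Let $\chi$ take values $\pm1$ on the circuit and $0$ elsewhere, with boundary $\pm2$ at one vertex and $0$ at the others. If $\phi$ is the given flow, then $\phi+2\chi$ is also a $\Z_4$-NZF, and one of the two is good.
\end{proof}

The next lemma shows, in particular, that a $3$-edge-connected signed graph has a $4$-NZF if and only if it is good.

\begin{lemma}\label{lift}
Let $G$ be a connected signed graph that does not have four pairwise disjoint nonempty vertex sets $U$ with $|\delta(U)|\le2$. Then every good $\Z_4$-NZF $\phi$ of $G$ is congruent modulo $4$ to a $4$-NZF.
\end{lemma}
\begin{proof}
Replace each positive edge by a path of two negative edges. Regard $\phi$ as a good flow on the resulting all-negative graph $G'$, with values in $\{1,2,3\}$. The integers $m(v)=\partial\phi(v)/4$ have an even sum. If $G'$ has a spanning subgraph with degrees $m(v)$, then subtracting $4$ on its edges gives the required flow.

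Suppose that there is no such subgraph. By Tutte's factor theorem \cite{Tutte}, there are disjoint sets $S,T\subseteq V(G')$ with
\begin{equation}\label{tutte}
m(S)+\sum_{v\in T}\bigl(d_{G'}(v)-m(v)\bigr)-e(S,T)\le q-2 .
\end{equation}
Here $e(\cdot,\cdot)$ counts the edges between two sets, and $q$ is the number of \emph{odd} components of $G'-S-T$, that is, components $K$ with $m(V(K))+e(K,T)$ odd. We may write $q-2$ because the left side minus $q$ has the parity of $m(V(G'))$. Clearly $S\cup T\ne\emptyset$.

For a component $K$, let $\omega(K)$ be the sum of $\phi(e)$ over the edges from $K$ to $S$, plus the sum of $4-\phi(e)$ over the edges from $K$ to $T$. It is positive since $G'$ is connected, and even since $\phi$ is a flow modulo $2$. Four times the left side of \eqref{tutte} is at least $\sum_K\omega(K)$. Hence at least four odd components have $\omega(K)=2$.

None of these is a single subdividing vertex. Indeed, such a vertex has $m=1$, so if it is an odd component then both of its edges go to $S$ or both go to $T$, and $\omega=4$. Therefore the four sets $U=V(K)\cap V(G)$ are nonempty and disjoint, and satisfy $|\delta_G(U)|\le\omega(K)=2$. This is a contradiction.
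\end{proof}

We turn to the construction of $R$-flows. A \emph{frame} of a reduced WTC graph $G$ consists of all loops of $G$, together with a smallest family of digons and triangles whose edges form a connected spanning subgraph.

\begin{lemma}\label{unfold}
The members of a frame of a reduced WTC graph $G$ are the pages of a collection of edge-disjoint books. Moreover, $G$ is obtained by identifying vertices (possibly none) from a signed graph in which these books form a spanning book tree.
\end{lemma}
\begin{proof}
As $G$ is reduced, a loop or a digon shares no edge with another short circuit. If a triangle of the frame shared two different edges with other members, it could be omitted. So each triangle has at most one shared edge, and the triangles on a given shared edge form a book.

Order the books so that each one after the first meets an earlier one. Attach each book at one such common vertex, and use new copies of its other vertices. Finally, attach every remaining edge of $G$ to arbitrary copies of its ends.
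\end{proof}

Let $H$ be a spanning book tree of a signed graph $G$, and let $Y$ be a set of chords. For a book $Q$, let $Y_Q$ be the graph on $V(Q)$ that has an edge $xy$ for every chord of $Y$ joining distinct branches $B_x$ and $B_y$. Let $T_Q(Y)$ be its set of vertices of odd degree. A \emph{$Y$-piece} of $Q$ is a spanning subgraph of $Q$ whose set of vertices of odd degree is $T_Q(Y)$.

The union of $Y$ with one $Y$-piece from each book is an even subgraph of $G$. To see this, extend $Y$ to an even subgraph by edges of the connected graph $H$. Counting the edges that leave each branch shows that the extension meets each book in a $Y$-piece, and exchanging one $Y$-piece for another changes no degree modulo $2$.

Every book has a connected $Y$-piece. For a book with one page, take the page or the page minus an edge. For a thick book, take both edges at each tip outside $T_Q(Y)$, and one edge at each tip in $T_Q(Y)$. If some tip is outside $T_Q(Y)$, add the spine when parity requires it. Otherwise add the spine, and correct the parity by the choice of the edge at one tip. Call these pieces \emph{standard}. When $T_Q(Y)=\emptyset$, the standard piece is the symmetric difference of all pages of $Q$.

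We say that $Q$ is \emph{flexible} for $Y$ if it has a $Y$-piece $J$ and a page $Z$ such that both $J\cup Y_Q$ and $(J\sd Z)\cup Y_Q$ are connected. We say that $Q$ is \emph{full} for $Y$ if it has a connected $Y$-piece containing a page.

\begin{lemma}\label{flex}
(1) If some book is flexible for some $Y$, then $G$ has an $R$-flow for every $R$.

(2) If one book is flexible and another is full for the same $Y$, then $G$ is good.

(3) A loop is flexible for every $Y$. A digon or a triangle is flexible for some $Y$ if each of its branches is left by a chord.

(4) A thick book $Q$ is flexible and full for $Y$ if $T_Q(Y)$ contains some but not all of its tips.
\end{lemma}
\begin{proof}
Use $J$ or $J\sd Z$ in the flexible book, and connected pieces in all other books. This gives two connected even subgraphs on which $\nu$ has different parities. Now (1) and (2) follow from Lemma~\ref{even}.

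In (3) the case of a loop is clear, and in the other cases we can choose $Y$ so that $Y_Q$ is connected. In (4), let $J$ be a standard piece and let $Z$ be the page of a tip in $T_Q(Y)$. Both $J$ and $J\sd Z$ are connected. One of them contains the spine, and hence the page of a tip outside $T_Q(Y)$.
\end{proof}

The following lemma is the main tool for Section~\ref{s:proof}. It says that only a large set $R$ can be an obstruction.

\begin{lemma}\label{parity}
Let $G$ have a spanning book tree $H$, and let $t=t(H)$. If $G$ has no $R$-flow, then $|R|\equiv t+1\pmod2$ and $|R|\geq t+1$.
\end{lemma}
\begin{proof}
The standard pieces for $Y=\emptyset$ form a connected even subgraph with $\nu\equiv t\pmod2$, so Lemma~\ref{even} gives the congruence. We prove the inequality by induction on $t$.

Suppose first that $G$ is a $1$-sum of $G_1$ and $G_2$ at a vertex $x$, where $H\cap G_i$ is a book tree with $t_i\geq1$ pages. Choose $R_i\subseteq V(G_i)$ agreeing with $R$ outside $x$, with $|R_i|\equiv t_i+1\pmod2$. By parity, $R=R_1\sd R_2\sd\{x\}$. By the congruence, $G_2$ has an $(R_2\sd\{x\})$-flow, so $G_1$ has no $R_1$-flow. In the same way $G_2$ has no $R_2$-flow. Induction gives $|R|\geq|R_1|+|R_2|-1\geq t+1$.

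We may therefore assume that a branch left by no chord is a single vertex with no edges. We show that every page contains a vertex of $R$ that lies on no other page. Then $|R|\geq t$, and the congruence finishes the proof. By Lemma~\ref{flex}, no book is flexible for any $Y$; in particular no book is a loop. We use the following observation.
\begin{itemize}
\item[$(*)$] If an even subgraph $C$ has exactly two components and $C\sd Z$ is connected for some page $Z$, then $\eta$ is odd on both components.
\end{itemize}
Indeed, Lemma~\ref{even} gives $\nu(C\sd Z)\not\equiv|R|$, so $\nu(C)\equiv|R|\pmod2$. The two values of $\eta$ thus have the same parity, and by Lemma~\ref{even} they are not both even.

Fix a book $Q$. In what follows, standard pieces are used in all other books.

\medskip\noindent{\bf Case 1.} $Q$ is a digon or a triangle.

If no chord leaves a branch of $Q$, then $H=Q$ and all degrees in $G$ are even. The constant $2$ is then an $\emptyset$-flow, so $R\neq\emptyset$, as required. Otherwise, by Lemma~\ref{flex}(3), $Q$ is a triangle, one branch is a single vertex $x$ left by no chord, and a chord $g$ joins the other two branches. Take $Y=\{g\}$, and take the edge opposite $x$ as the piece of $Q$. By $(*)$ with $Z=Q$, the number $\eta(\{x\})=2+|R\cap\{x\}|$ is odd. Hence $x\in R$.

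\medskip\noindent{\bf Case 2.} $Q$ is thick, and no chord leaves the branch of a tip.

Let $Z$ be a page with tip $x$. Take $Y=\emptyset$ and the piece $J\sd Z$, where $J$ is standard. The resulting even subgraph has two components, one of which is $\{x\}$. Again $(*)$ gives $x\in R$.

\medskip\noindent{\bf Case 3.} $Q$ is thick, and a chord $g$ leaves the branch of a tip.

By Lemma~\ref{flex}(4), $Q$ is a diamond and $g$ joins the branches of its tips $a$ and $b$. Let $uv$ be the spine. For $Y=\emptyset$, the piece $uvb$ cuts off the branch $B_a$. For $Y=\{g\}$, the piece formed by the path $avb$ cuts off the branch $B_u$. In both cases $(*)$ applies with $Z=uva$, and the component on the branch $B_x$ that is cut off has $\nu\equiv t(B_x)\pmod2$. By symmetry,
\[
t(B_x)+|\delta_G(V(B_x))|+|R\cap V(B_x)|
\]
is odd for all four vertices $x$ of $Q$. Adding these four numbers shows that $t-2+|R|$ is even, a contradiction. So this case does not occur.
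\end{proof}

\begin{lemma}\label{Rflows}
Let $G$ be a WTC signed graph, $v\in V(G)$ and $R\subseteq V(G)$. Then $G$ has an $\emptyset$-flow, and it has an $R$-flow or an $(R\sd\{v\})$-flow. If $G$ is unbalanced, then it has a $\{v\}$-flow.
\end{lemma}
\begin{proof}
By Lemmas~\ref{contract} and~\ref{unfold}, we may assume that $G$ has a spanning book tree, with at least one page if $G$ is unbalanced. Apply Lemma~\ref{parity}.
\end{proof}

The last two lemmas remove the connectivity assumption of Lemma~\ref{lift} for WTC graphs. Let $\Lambda(G,v)$ be the set of values $\partial f(v)$, where $f:E(G)\to\{\pm1,\pm2,\pm3\}$ has boundary zero at every vertex other than $v$. This set is closed under negation.

\begin{lemma}\label{near}
Let $G$ be a WTC signed graph and $v\in V(G)$. Then $\Lambda(G,v)$ contains $0$ or $4$. If $G$ is unbalanced, then it also contains $2$. If $G$ is balanced, then $G$ has a $4$-NZF.
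\end{lemma}
\begin{proof}
The third assertion follows from the first and \eqref{total}. We use induction on $|E(G)|$, the case $|E(G)|\le1$ being clear. If $G$ is a $1$-sum of $G_1$ and $G_2$ at $v$, then $\Lambda(G,v)=\Lambda(G_1,v)+\Lambda(G_2,v)$ and we are done.

Otherwise $v$ lies in a unique block $L$, which is loopless and WTC. The graph $G$ consists of $L$ and of disjoint WTC graphs $G_w$, each having an edge, attached at the vertices $w$ of a set $A\subseteq V(L)\setminus\{v\}$. By induction we may delete any balanced $G_w$, and suppress any vertex of degree two other than $v$. So we may assume that $2\in\Lambda(G_w,w)$ for all $w\in A$, and that the vertices of $L$ outside $A\cup\{v\}$ have degree at least three.

An edge-cut of $L$ of size at most two consists of two edges of a short circuit, and these have a common end. Since $L$ has no cut-vertex, one side of such a cut is a single vertex, which belongs to $A\cup\{v\}$.

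Fix $a\in V(L)\setminus\{v\}$, with $a\in A$ if $A\ne\emptyset$. By Lemma~\ref{Rflows}, $L$ has an $R$-flow $\phi$ for some $R$ with
\[
A\setminus\{a\}\subseteq R\subseteq A\cup\{v\}.
\]
Moreover we may require $v\notin R$, and if $G$ is unbalanced we may instead require $v\in R$.

Build a signed graph $\widehat L$ from $L$ and a disjoint copy $L'$ as follows. Join each $w\in R$ to its copy $w'$ by a positive edge. If $v\notin R$, join $v$ to $v'$ by two positive edges. If $a\in A\setminus R$ and $0\notin\Lambda(G_a,a)$, add a negative loop at each of $a$ and $a'$. The values $\phi$ on $L$, $-\phi$ on $L'$ and $2$ on the new edges form a good $\Z_4$-NZF of $\widehat L$.

We claim that every nonempty set $U$ with $|\delta_{\widehat L}(U)|\le2$ contains $a$ or $a'$. Suppose not, and assume by symmetry that $U$ meets $V(L)$. As $a\notin U$, the cut consists of two edges of $L$. It follows that $U$ misses $V(L')$, and then that $U$ misses $R\cup\{v\}$. So $U$ contains no vertex of $A\cup\{v\}$, while $V(L)\setminus U$ contains both $a$ and $v$. This contradicts the description of the small cuts of $L$.

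Lemma~\ref{lift} now gives a $4$-NZF of $\widehat L$ with values $\pm2$ on the new edges. Its restriction to $L$ has boundary in $\Lambda(G_w,w)$ at every $w\in A$, and boundary $0$ outside $A\cup\{v\}$. At $v$ the boundary is $\pm2$ if $v\in R$, and $0$ or $\pm4$ otherwise. It remains to cancel the boundary at each $w\in A$ inside $G_w$.
\end{proof}

\begin{lemma}\label{goodflow}
Every good WTC signed graph has a $4$-NZF.
\end{lemma}
\begin{proof}
We use induction on $|E(G)|$. Suppose that $G$ is a $1$-sum of $G_1$ and $G_2$ at $v$. If both are unbalanced, combine the boundaries $2$ and $-2$ at $v$ given by Lemma~\ref{near}. If $G_2$ is balanced, then it has a $4$-NZF, and a good flow of $G$ restricts to a good flow of $G_1$, so induction applies. Induction also applies if a vertex can be suppressed. In the remaining case every edge-cut has at least three edges, as in the previous proof, and we use Lemma~\ref{lift}.
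\end{proof}

\section{Sharpness of Theorem~\ref{main}}\label{s:sharp}

For each even integer $k\geq2$ we define two signed graphs.

(1) To obtain $D_k$, replace each edge of a path $v_0v_1\cdots v_k$ by an unbalanced digon. Add two vertices $x,y$ joined by an unbalanced digon, and positive edges $xv_0$ and $yv_k$. This is a variant of the rings of digons studied by Schubert and Steffen \cite{SS}.

(2) To obtain $M_k$, take an all-positive ladder with rails $a_1\cdots a_k$ and $b_1\cdots b_k$ and rungs $a_ib_i$. Add two vertices $x,y$ joined by an unbalanced digon, positive edges $xa_1,yb_1$, and negative edges $a_ky,b_kx$.

Both graphs are reduced and different from $W$. In $D_k$, the only edge-cut meeting no short circuit is $\{xv_0,yv_k\}$. The graph $M_k$ is a M\"obius ladder with one doubled rung, so it is $3$-edge-connected and each of its edges lies in a circuit of length four.

\begin{theorem}
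For every even $k\geq2$, the signed graphs $D_k$ and $M_k$ are flow-admissible and have no $4$-NZF.
\end{theorem}
\begin{proof}
An unbalanced digon carrying values $p$ and $q$ contributes $\pm(p+q)$ at one end and $\pm(p-q)$ at the other. With $p,q\neq0$, its possible contributions are exactly the pairs of integers with equal parity and different absolute values.

For a flow of $D_k$, let $s_i$ be the absolute value of the contribution at $v_i$ of a digon containing $v_i$. The two single edges then carry $\pm s_0$ and $\pm s_k$, and these are also the contributions of the digon $xy$. The choice $s_i=2i+1$ yields a nowhere-zero flow. In a $4$-NZF, $s_0$ and $s_k$ are distinct members of $\{1,2,3\}$ of equal parity, so all $s_i$ are odd. Each digon then carries an odd value and a value $\pm2$, and the squares of its two contributions differ by $4pq\equiv8\pmod{16}$. This is impossible around a ring with an odd number $k+1$ of digons.

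In $M_k$, direct the paths $xa_1\cdots a_k$ and $yb_1\cdots b_k$ forwards, and direct all half-edges of negative edges away from their ends. Let $\alpha_0,\dots,\alpha_k$ be the values of a flow along $xa_1\cdots a_ky$. Conservation says precisely the following, for some integer $s$: the values along $yb_1\cdots b_kx$ are $s-\alpha_i$, the rungs carry $\pm(\alpha_i-\alpha_{i-1})$, and the digon carries $\pm s$ and $\pm(\alpha_k-\alpha_0)$, with signs fixed by the orientation. The choice $s=-1$, $\alpha_i=i+1$ yields a nowhere-zero flow. In a $4$-NZF we have $s\not\equiv0\pmod4$, and the $\alpha_i$ alternate between the two residues other than $0$ and $s$. Since $k$ is even, $\alpha_k\equiv\alpha_0\pmod4$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

We first prove the modular form of the theorem.

\begin{theorem}\label{modular}
A reduced WTC signed graph that is not good is a book or is $W$.
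\end{theorem}

Let $G$ be a counterexample with $2|E(G)|-|V(G)|$ minimum. Then $G$ has an edge. Fix a frame of $G$, and let $H$ be the union of its books.

Passing to a reduction does not increase $2|E|-|V|$, and the image of an unbalanced circuit still contains an unbalanced circuit. A book does not contain two edge-disjoint unbalanced circuits. So Lemma~\ref{contract} and the choice of $G$ give the following.

\medskip\noindent{\bf Fact A.} Let $G'$ be a WTC signed graph that is not good, has two edge-disjoint unbalanced circuits, and satisfies $2|E(G')|-|V(G')|<2|E(G)|-|V(G)|$. Then every reduction of $G'$ is $W$.

\medskip\noindent{\bf (I)} \emph{The frame has at least two books.}

\medskip\noindent{\bf Proof of (I).} Suppose that $H$ is a single book. Since $G\neq H$, there is a chord. No chord is a loop, and no chord is parallel to an edge of $H$, because $G$ is reduced. Hence $H$ is thick, say with spine $uv$, and a chord joins two tips $w_1,w_2$. If $H$ had a third page, then replacing $uvw_1$ and $uvw_2$ by $uw_1w_2$ would give a smaller frame. So $G$ is $K_4$ with all triangles unbalanced. Switch so that all edges are negative. The value $1$ on a circuit of length four and $-2$ on the other two edges is a $3$-NZF, a contradiction. \hfill$\Box$

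\medskip\noindent{\bf (II)} \emph{Every vertex of $G$ has degree at least three.}

\medskip\noindent{\bf Proof of (II).} A vertex of degree two lies on a page. Suppressing it gives a graph with an unbalanced circuit of length at most two, so no reduction of that graph is $W$. By (I), this contradicts Fact A. \hfill$\Box$

\medskip\noindent{\bf (III)} \emph{The books of the frame form a spanning book tree of $G$, and the chords form a matching.}

\medskip\noindent{\bf Proof of (III).} Suppose not. If the graph given by Lemma~\ref{unfold} has more vertices than $G$, call it $G'$. Otherwise there are two chords $xy$ and $xz$, and we obtain $G'$ by replacing them with one edge $yz$ whose sign is the product of theirs. In both cases $G'$ is WTC and not good, so by Fact A it reduces to $W$. Thus $V(G')$ has a partition $V_0,V_1,\dots,V_5$, with $V_0$ corresponding to the hub, such that each part induces a balanced graph and the edges between different parts are the ten edges of $W$.

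Each page is short and unbalanced, so it is a triangle mapped onto a triangle of $W$. If a page meets $V_i$ with $i\geq1$, then it contains the spoke at $V_i$, and its only vertex in $V_i$ is the end of that spoke. Every vertex lies on a page. Therefore $|V_i|=1$ for $i\geq1$, and every spoke lies on a page. Two pages with a common vertex now have the same vertex in $V_0$. As the pages form a connected spanning subgraph, $|V_0|=1$ as well.

Return to $G$. It has no loop, since all pages are triangles. The five spokes have a common end $z_0$ and lie in triangles of $G$, so no two of them are parallel. Hence $G$ has six vertices, and $G'$ arose from two chords. It follows that $G$ has at least eleven edges and that all its degrees are odd. Each edge of $G$ lies in a triangle through $z_0$, so $G$ is simple.

Thus $G-z_0$ is a simple graph with five vertices, at least six edges and even degrees. It has a vertex $c$ of degree four and an edge $w_3w_4$ not incident with $c$. Let $w_1,w_2$ be its other two vertices. The four paths
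\[
z_0c,\qquad z_0w_1c,\qquad z_0w_2c,\qquad z_0w_3w_4c
\]
form a connected even subgraph $C$ that contains an unbalanced triangle. It is the symmetric difference of the four triangles $z_0w_1c$, $z_0w_2c$, $z_0w_3w_4$ and $z_0w_4c$, so $\nu(C)$ is even. By Lemma~\ref{even}, $G$ is good, a contradiction. \hfill$\Box$

\medskip
Suppose that $H$ is a $1$-sum of book trees $H_1$ and $H_2$ at a vertex $r$. Let $G_i$ consist of $H_i$ and the chords with both ends in $H_i$, and let $X$ be the set of remaining chords. Let $R_i$ consist of the ends in $H_i$ of the chords in $X$, together with $r$ if $|X|$ is even. By (III), $|R_i|$ is odd and at most $|X|+1$.

\medskip\noindent{\bf (IV)} \emph{For some $i\in\{1,2\}$, the graph $G_i$ has no $R_i$-flow, $t(H_i)$ is even, and $2\le t(H_i)\le|X|$.}

\medskip\noindent{\bf Proof of (IV).} If both $G_i$ had $R_i$-flows, then these and the value $2$ on $X$ would form a $\Z_4$-NZF of $G$. Since $|R_1|$ is odd, its odd edges in $G_1$ would contain an unbalanced circuit, and $G$ would be good by Lemma~\ref{even}(2). So some $G_i$ has no $R_i$-flow, and the rest follows from Lemma~\ref{parity}. \hfill$\Box$

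\medskip\noindent{\bf (V)} \emph{No end book is a loop or a digon, and some end book is a triangle.}

\medskip\noindent{\bf Proof of (V).} Let $Q$ be an end book, attached at $r$. By (III) and (IV), at least two vertices $y$ of $Q-r$ are joined by chords to vertices outside $Q$. So $Q$ is a triangle or is thick.

Suppose that $Q$ is thick. The chord $g$ at such a vertex $y$ has $T_Q(\{g\})=\{r,y\}$. We can choose $y$ so that this set contains some but not all tips: take a tip if $r$ is on the spine, take an end of the spine if $r$ is a tip of a diamond, and take any $y$ otherwise. Hence the sets $Y$ for which $T_Q(Y)$ contains no tip or all tips form a proper subspace of the binary vector space of sets of chords.

A vector space is not the union of two proper subspaces. So if two end books were thick, some $Y$ would satisfy the hypothesis of Lemma~\ref{flex}(4) for both, and $G$ would be good by Lemma~\ref{flex}(2). Since there are at least two end books, one of them is a triangle. \hfill$\Box$

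\medskip\noindent{\bf The final step.} Let $H_1=rxy$ be a triangular end book attached at $r$, and apply (IV). Since $t(H_1)=1$ and $|X|\le2$, we have $t(H_2)=2$ and $X=\{xp,yq\}$ for some $p,q$. Moreover, $G_2=G-x-y$ has no $R$-flow for the three-element set $R=\{r,p,q\}$. By (II), every vertex of degree two in $G_2$ lies in $R$. A loop would be an end book, so there are no loops.

\medskip\noindent{\bf Case 1.} $H_2$ consists of two books with a common vertex $z$.

A chord of $G_2$ would form a triangle $Z$ with one edge from each book. Then $H_2\sd Z$ would be a connected even subgraph of $G_2$ with $\nu$ odd, giving an $R$-flow. So $G_2=H_2$, and all its vertices other than $z$ lie in $R$. Hence one of the two books is a digon. By (V), any digon has ends $z$ and $r$. The books are therefore a digon $rz$ and a triangle $zpq$.

One of the circuits $rxpqyr$ and $rxpzqyr$ is unbalanced. Together with the digon it forms a connected unbalanced even subgraph of $G$ with $\nu$ even. So $G$ is good, a contradiction.

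\medskip\noindent{\bf Case 2.} $H_2$ is a diamond with spine $uv$ and tips $a,b$.

The only possible chord of $G_2$ is $ab$. If it is present, then $G_2=K_4$, and the triangle $G_2-r$ with the isolated vertex $r$ gives an $R$-flow by Lemma~\ref{even}(1). So $G_2=H_2$ and $a,b\in R$. If $r$ is on the spine, then $\{p,q\}=\{a,b\}$ and $G$ is a wheel with hub $r$. As $G$ is reduced, $G=W$, a contradiction.

By symmetry we may now assume that $r=a$, $p=b$ and $q=u$. The graph $G-xb$ is a strip of four unbalanced triangles $axy$, $ayu$, $auv$, $uvb$, so we may switch to make all its edges negative. If $xb$ is positive, then the circuits $auva$ and $xyubx$ are both unbalanced, and Lemma~\ref{even}(2) applies to their union. If $xb$ is negative, put $2$ on $xa,ya,uv,ub$, put $-3$ on $ua$, and put $-1$ on the other five edges. This is a $4$-NZF. In both cases $G$ is good. This contradiction proves Theorem~\ref{modular}. \hfill$\Box$

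\begin{proof}[Proof of Theorem~\ref{main}]
The reduction $G_0$ is WTC and flow-admissible, so it is not a book. If $G_0\neq W$, then $G_0$ is good by Theorem~\ref{modular}. Hence $G$ is good by Lemma~\ref{contract}, and it has a $4$-NZF by Lemma~\ref{goodflow}.

Now let $G_0=W$. Switch $G$ so that the contracted edges are positive and the ten edges of $W$ are negative. A flow of $W$ has rim values $r_1,\dots,r_5$ with sum $0$, and spoke values $-(r_i+r_{i+1})$, with indices modulo $5$. Two of the five partial sums $r_1+\dots+r_j$ are congruent modulo $4$, and their difference is, up to sign, the value of an edge. So $W$ has no $4$-NZF, as was first shown by Hu and Li \cite{HL}. Therefore $G$ has none.

The rim values $1,1,1,1,-4$ give a $5$-NZF $f_0$ of $W$, with spoke values $-2,-2,-2,3,3$. By Lemma~\ref{contract}, $f_0$ extends modulo $5$ to a $\Z_5$-NZF $\phi$ of $G$, whose values we represent in $\{1,2,3,4\}$. Let $F$ be one of the six contracted subgraphs. It is connected, bridgeless and all-positive. For $w\in V(F)$, let $-b(w)$ be the sum of $f_0$ over the edges of $W$ at $w$. Then $b(V(F))=0$, and $b(U)\le6$ for all $U\subseteq V(F)$.

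We need a map $f$ on $E(F)$ with boundary $b$ and $f(e)\in\{\phi(e),\phi(e)-5\}$. Apply the integral form of Gale's supply--demand theorem \cite{Gale} to $(\phi-f)/5$. It shows that $f$ exists if every edge-cut $\delta_F(U)$ satisfies
\[
b(U)\le\mu(U):=\sum_{e\text{ leaving }U}\phi(e)+\sum_{e\text{ entering }U}\bigl(5-\phi(e)\bigr),
\]
where the sums are over edges of $F$. We have $\mu(U)\geq2$ and $\mu(U)\equiv b(U)\pmod5$, so this inequality follows from $b(U)\le6$. The six maps $f$ and the flow $f_0$ together form a $5$-NZF of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In each part, every component of $G$ is WTC. This gives (1). Chordality is preserved by contraction and the wheel $W_5$ is not chordal, which gives (2).

For (3), suppose that $G$ reduces to $W$. A triangle of $G$ containing one of the ten edges of $W$ consists of three such edges, and none of these ten edges has a parallel edge. So the spanning triangularly connected subgraph uses only edges of $W$. Two of its triangles with a common edge share a spoke, so all its triangles have the same hub vertex, and each of its other vertices is the outer end of a spoke. Thus $G$ has six vertices. Since it is loopless, $G=W$.
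\end{proof}

\end{document}
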